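# INTERVAL CENSORED DATA WITH COMPETING RISKS: EFFICIENCY OF THE MLE

Claude

*Autonomous unpublished manuscript*

For current status data with competing risks, the nonparametric maximum likelihood estimator (MLE) and the simpler "naive estimator" both converge at rate $n^{1/3}$, and the preference for the MLE has rested on simulations. We prove that the MLE is efficient in the sense of Bahadur. At every scale $n^{-1/3}\ll\varepsilon_n\ll1$, its error at a point obeys a large deviation principle with an explicit rate function, and no locally consistent estimator does better. The naive estimator is strictly inefficient, and its efficiency can be arbitrarily close to zero. Likelihood ratio confidence regions are asymptotically the smallest possible at high confidence levels. The theory allows any bounded number of separated inspections per subject. Finally, we show that it has no analogue for squared error: for the overall failure probability, the naive estimator can have the smaller asymptotic mean squared error.

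## 1. Introduction

A subject fails at time $X\le\infty$ from a cause $Y\in\{1,\dots,K\}$. We wish to estimate the sub-distribution functions $F_{0k}(t)=P(X\le t,Y=k)$ at a point $t_0$. The subject is inspected at random times $T_1<\dots<T_N$. We learn between which inspections the failure occurred and its cause, or else that no failure occurred by time $T_N$. The case $N=1$ is current status data with competing risks. Repeated inspections occur, for instance, in HIV vaccine trials [13].

The two standard estimators are the MLE [13, 14] and the naive estimator [14], which treats each cause separately. For $N=1$, Groeneboom, Maathuis and Wellner [11, 12] found their rates of convergence and limiting distributions, and Malov [16] obtained a uniform rate for the MLE. The simulations in [12] favor the MLE. But its limit is defined by an implicit system of convex minorants, and to our knowledge no theorem shows that it is the better of the two estimators, let alone the best available. Semiparametric efficiency theory does not apply at rate $n^{1/3}$. The minimax bound of [11] identifies the rate, but Remark 4.5 of that paper leaves open whether the bound depends on the model in the right way. Because the limit of the MLE is hard to use, Maathuis and Hudgens [15] recommend confidence intervals based on the naive estimator and the likelihood ratio theory of [2].

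We settle the efficiency question for the criterion of Bahadur [1], which compares estimators by the probability of an error of a given size. This criterion has been developed for moderate deviations in parametric models [7], and in minimax form for general experiments [17]. Our lower bound uses Bahadur's change of measure, and its value is a modulus of continuity in the sense of Donoho and Liu [5]. For a single monotone function, the same extremal problem underlies the optimal confidence bands of Dümbgen [6]. The closest result on the MLE is that of Gao, Xiong and Zhao [8], who obtained its moderate deviations for $K=N=1$. There the estimator is the slope of one explicit convex minorant. No such representation is available here, and our main task is to prove a sharp upper bound without one.

### 1.1. Notation

For $x\in\mathbb R^K$ put $x_+=\sum_kx_k$ and $|x|=\max_k|x_k|$. Inequalities between vectors are componentwise, $\mathbf u_k$ is the $k$th unit vector, and $\mathbf 1=\sum_k\mathbf u_k$. The positive part of $z\in\mathbb R$ is $z^+$, and the length of an interval $U$ is $|U|$.

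Let $T=(T_1,\dots,T_N)$ and $T_0=-\infty$. The inspections define the cells $\Delta_{jk}=(T_{j-1},T_j]\times\{k\}$ and $\Delta_\infty=\{X>T_N\}$. An observation consists of $T$ and the cell $\Delta$ that contains $(X,Y)$. The empirical measure of $n$ independent observations is $\mathbb P_n$. For $w:\mathbb R\to\mathbb R^K$, with the convention $w(T_0)=0$, put
$$w[\Delta_{jk}]=w_k(T_j)-w_k(T_{j-1}),\qquad w[\Delta_\infty]=-w_+(T_N).$$
Let $\mathcal F_K$ be the set of $K$-tuples of sub-distribution functions with $F_+\le1$. Under $F\in\mathcal F_K$, the probability of a cell given $T$ is $p_F(\Delta)=F[\Delta]+1\{\Delta=\Delta_\infty\}$.

Throughout, $\varepsilon_n$ is any positive sequence with
$$\varepsilon_n\to0,\qquad b_n=n\varepsilon_n^3\to\infty .$$

### 1.2. Assumptions

Define the measures
$$G(U)=E\sum_{j\le N}1\{T_j\in U\},\qquad G_*(U)=P(T_N\in U),$$
$$\alpha_k(U)=E\sum_{j\le N}1\{T_j\in U\}\Big\{\frac1{p_{F_0}(\Delta_{jk})}+\frac{1\{j<N\}}{p_{F_0}(\Delta_{j+1,k})}\Big\}.$$
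We assume the following.

(a) $T$ is independent of $(X,Y)$, and $N\ge1$ is bounded.

(b) $F_{0k}(t_0)>0$ and $F_{0+}(t_0)<1$. Each $F_{0k}$ is continuously differentiable near $t_0$, with $f_k=F_{0k}'(t_0)>0$.

(c) Near $t_0$, the measures $G$, $G_*$ and $\alpha_k$ have continuous densities $g$, $g_*$ and $\alpha_k(\cdot)$, and $g(t_0)>0$.

(d) For some $\sigma>0$, almost surely $p_{F_0}(\Delta_{jk})\ge\sigma$ for $2\le j\le N$ and all $k$.

(e) For some $\Lambda<\infty$, all intervals $U$ in a neighborhood of $t_0$, and all intervals $U'$,
$$E\sum_{|i-j|=1}1\{T_i\in U,T_j\in U'\}\le\Lambda|U|\,G(U').$$

For current status data, (d) and (e) are empty and the remaining conditions are essentially those of [12]. Condition (d) is the usual separation of inspection times; compare [10]. Condition (e) holds if pairs of consecutive inspections have a bounded intensity and $G$ has a density bounded away from zero on its support.

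Put $f=(f_1,\dots,f_K)$, $a_k=\alpha_k(t_0)>0$ for $k\le K$, and $a_{K+1}=g_*(t_0)/(1-F_{0+}(t_0))$. The local information matrix and its inverse are
$$A=\operatorname{diag}(a_1,\dots,a_K)+a_{K+1}\mathbf 1\mathbf 1^T,\qquad \Sigma=A^{-1}.$$
For $N=1$, $\Sigma$ is the multinomial covariance matrix of [12], Definition 1.2.

### 1.3. The estimators

The MLE $\widehat F_n$ is any maximizer of $l_n(F)=\mathbb P_n\log p_F(\Delta)$ over $\mathcal F_K$. The naive estimator $\widetilde F_{nk}$ is the MLE in the one-risk model obtained by replacing $X$ with $\infty$ whenever $Y\ne k$. When we quote limiting distributions from [12], we use the versions of the estimators specified there.

### 1.4. Main results

**Definition 1.1.** For $y,z,v\in\mathbb R^K$ with $v\neq0$, let
$$\Psi(z)=\min_{x\ge z}x^TAx,\qquad J(y)=\frac12\int_0^\infty\{\Psi(y-sf)+\Psi(-y-sf)\}\,ds,$$
$$I(v)=\min\{J(y):v^Ty=1\},\qquad I_k=I(\mathbf u_k).$$

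We shall see that $J^{1/3}$ is a norm. Its unit ball plays the part of the Fisher information ellipsoid.

**Definition 1.2.** Let $\mathcal H$ be the set of compactly supported Lipschitz functions $h:\mathbb R\to\mathbb R^K$ with $\operatorname{ess\,inf}(f_k+h_k')>0$ for all $k$. For $h\in\mathcal H$ put
$$F_n^h(t)=F_0(t)+\varepsilon_nh((t-t_0)/\varepsilon_n).$$
This belongs to $\mathcal F_K$ for large $n$, and $P_h$ denotes the corresponding law of the sample. For a matrix $\Phi$, an estimator $\theta_n$ of $\Phi F(t_0)$ is *locally consistent* if $\varepsilon_n^{-1}\{\theta_n-\Phi F_n^h(t_0)\}\to0$ in $P_h$-probability for every $h\in\mathcal H$.

Any estimator that converges at rate $n^{1/3}$, uniformly over parameters with slopes bounded away from zero and infinity near $t_0$, is locally consistent.

**Theorem 1.3 (Information bound).** *If $\theta_n$ is locally consistent, then for every open set $O$,*
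$$\liminf_{n\to\infty}b_n^{-1}\log P_0\big(\varepsilon_n^{-1}\{\theta_n-\Phi F_0(t_0)\}\in O\big)\ge-\inf\{J(y):\Phi y\in O\}.$$

**Theorem 1.4 (Efficiency of the MLE).** *The estimator $\widehat F_n(t_0)$ is locally consistent, and for every closed set $Q\subset\mathbb R^K$,*
$$\limsup_{n\to\infty}b_n^{-1}\log P_0\big(\varepsilon_n^{-1}\{\widehat F_n(t_0)-F_0(t_0)\}\in Q\big)\le-\inf_QJ.$$
*Thus the MLE satisfies the large deviation principle with speed $b_n$ and rate function $J$. In particular, for every $v\ne0$,*
$$b_n^{-1}\log P_0\big(v^T\{\widehat F_n(t_0)-F_0(t_0)\}>\varepsilon_n\big)\to-I(v).$$

The MLE therefore attains the bound for all linear combinations and at all scales simultaneously. The naive estimator does not attain it.

**Theorem 1.5 (Inefficiency of the naive estimator).**

(i) *We have $b_n^{-1}\log P_0(\widetilde F_{nk}(t_0)-F_{0k}(t_0)>\varepsilon_n)\to-\widetilde I_k$, where*
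$$\widetilde I_k=\frac1{6f_k}\Big\{a_k+\frac{g_*(t_0)}{1-F_{0k}(t_0)}\Big\}.$$

(ii) *If $K\ge2$ and $g_*(t_0)>0$, then*
$$\widetilde I_k\le\frac1{6f_k\Sigma_{kk}}<I_k<\frac{A_{kk}}{6f_k}.$$

(iii) *Let $N=1$ and $K=2$. Put $\beta=-\Sigma_{12}/\sqrt{\Sigma_{11}\Sigma_{22}}$ and $q=(f_2/f_1)\sqrt{\Sigma_{11}/\Sigma_{22}}$. Then*
$$\frac{I_1}{\widetilde I_1}=1+\frac{\beta^3}{\big\{\sqrt q+\sqrt{(1-\beta^2)(q+\beta)}\big\}^2}.$$

The ratio $I_k/\widetilde I_k$ is the factor by which the sample must be enlarged for the naive estimator to match the error exponent of the MLE. In Example 2.3 of [12], $I_1/\widetilde I_1$ is about $1.05$ at $t_0=1$ and $2.58$ at $t_0=3$. It tends to infinity as $\beta\to1$ and $q\to0$. The minimax bound of [11] perturbs only one component and depends on the model through $A_{kk}/f_k$. By (ii), no locally consistent estimator achieves the corresponding exponent.

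Next we consider confidence regions. Call random sets $\mathcal C_n\subset\mathbb R^K$ *valid* if
$$P_h(F_n^h(t_0)\notin\mathcal C_n)\le\exp\{-(1+o(1))b_n\}\qquad\text{for every }h\in\mathcal H .$$
The likelihood ratio region is
$$\mathcal R_n=\{F(t_0):F\in\mathcal F_K,\ n\,l_n(\widehat F_n)-n\,l_n(F)\le b_n\}.$$
It involves neither a bandwidth nor estimates of $A$ and $f$.

**Theorem 1.6 (Smallest confidence regions).**

(i) *If $\mathcal C_n$ is valid and $J(y)<1$, then $P_0(F_0(t_0)+\varepsilon_ny\in\mathcal C_n)\to1$.*

(ii) *The region $\mathcal R_n$ is valid, and $\varepsilon_n^{-1}\{\mathcal R_n-F_0(t_0)\}\to\{J\le1\}$ in Hausdorff distance, in $P_0$-probability.*

Projecting $\mathcal R_n$ gives an interval for $F_{0k}(t_0)$ of length $(2+o_p(1))\{b_n/(nI_k)\}^{1/3}$. By (i), no valid interval is asymptotically shorter.

The last two results concern current status data. Let $\widehat F(0)$ and $\widetilde F(0)$ be the limits in distribution of $n^{1/3}\{\widehat F_n(t_0)-F_0(t_0)\}$ and $n^{1/3}\{\widetilde F_n(t_0)-F_0(t_0)\}$, given by [12], Theorems 1.8 and 1.6.

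**Corollary 1.7.** *Let $N=1$. All moments converge in these two limit theorems, and*
$$\log P(v^T\widehat F(0)>x)\sim-I(v)x^3\qquad\text{as }x\to\infty .$$
*If $K\ge2$, then $\|\widehat F_k(0)\|_r/\|\widetilde F_k(0)\|_r\to(\widetilde I_k/I_k)^{1/3}<1$ as $r\to\infty$.*

So the MLE of each component has the smaller asymptotic $L_r$ risk for all large $r$. For $r=2$, superiority for all linear combinations is false.

**Theorem 1.8.** *Let $N=1$, $K=2$, $f_1=f_2$ and $F_{01}(t_0)=F_{02}(t_0)=p$. There is a universal constant $c_0>0$ such that, as $p\downarrow0$,*
$$\lim_{n\to\infty}\frac{E\{\widehat F_{n+}(t_0)-F_{0+}(t_0)\}^2}{E\{\widetilde F_{n+}(t_0)-F_{0+}(t_0)\}^2}=1+c_0p+o(p).$$

We do not decide whether the MLE always has the smaller mean squared error for a single component. Theorem 1.6 concerns confidence levels tending to one, and does not calibrate $\mathcal R_n$ at a fixed level.

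### 1.5. Outline

Section 2 studies the rate function and proves the lower bounds and the comparison with the naive estimator. Section 3 contains the main argument, which gives the upper bounds for the MLE and the likelihood ratio. Section 4 treats mean squared error. Two technical lemmas are proved in Section 5.

From now on we take $t_0=0$ and write $\varepsilon$ and $b$ for $\varepsilon_n$ and $b_n$. Positive constants $c,C$ may change from line to line and do not depend on $n$.

## 2. The rate function

### 2.1. Interpretation of $J$

Put $\mathcal E(h)=\frac12\int h^TAh\,ds$. Call $h$ *admissible* if each $h_k(s)+f_ks$ is nondecreasing.

**Proposition 2.1.** *The function $J^{1/3}$ is a norm. Moreover,*
$$J(y)=\min\{\mathcal E(h):h\text{ admissible},\ h(0)=y\}=\inf\{\mathcal E(h):h\in\mathcal H,\ h(0)=y\}.$$

*Proof.* The function $\Psi$ is convex, homogeneous of degree 2, and zero exactly on $\{z\le0\}$. Hence $J$ is finite, convex, even, homogeneous of degree 3, and positive off the origin. This gives the first claim.

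If $h$ is admissible and $h(0)=y$, then $h(s)\ge y-sf$ and $-h(-s)\ge-y-sf$ for $s>0$. Thus $\mathcal E(h)\ge J(y)$.

By the Kuhn–Tucker conditions, the minimizer in $\Psi(z)$ is $x_k(z)=\max\{z_k,-\mu(z)/a_k\}$, where $\mu(z)$ is the unique root of
$$\mu=a_{K+1}\sum_k\max\{z_k,-\mu/a_k\}.$$
This root is Lipschitz and nondecreasing in $z$. Define $h(0)=y$ and, for $s>0$, $h(s)=x(y-sf)$ and $h(-s)=-x(-y-sf)$. For $s>0$,
$$h_k(s)+f_ks=\max\{y_k,\ f_ks-\mu(y-sf)/a_k\}$$
is nondecreasing and at least $y_k$. The negative half-line is symmetric. So $h$ is admissible and $\mathcal E(h)=J(y)$.

This $h$ has compact support and is Lipschitz on each open half-line. Truncate $h_k(s)$ to $[y_k-\lambda|s|,y_k+\lambda|s|]$, where $\lambda>|f|$. The result is admissible and Lipschitz. Replacing $s$ by $\theta s$ with $0<\theta<1$ gives an element of $\mathcal H$. Now let $\lambda\to\infty$ and $\theta\to1$. $\square$

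**Lemma 2.2.** *Let $x>0$. For every sufficiently large fixed $M$, uniformly in $F\in\mathcal F_K$, the error $e=F-F_0$ satisfies*
$$\frac1{2\varepsilon^3}\int_{-M\varepsilon}^{M\varepsilon}e^TAe\,du\ge(1-o(1))\min\{x,J(e(0)/\varepsilon)\}.$$

*Proof.* Choose $\lambda\in(0,1]$ so that $y=\lambda e(0)/\varepsilon$ has $J(y)$ equal to the minimum on the right. By monotonicity of $F$, the function $h(s)=\lambda e(\varepsilon s)/\varepsilon$ satisfies $\pm h(\pm s)\ge\pm y-(1+o(1))sf$ for $0<s\le M$. The integrand defining $J(y)$ vanishes for $s\ge\max_k|y_k|/f_k$, and this threshold is bounded on $\{J\le x\}$. Integrating over $s$ gives the claim. $\square$

### 2.2. The local score and the lower bounds

Fix $h\in\mathcal H$, possibly $h=0$, and put $F^*=F_n^h$. Choose $\delta,\gamma>0$ so small that (c) and (e) apply on $[-2\delta,2\delta]$ and, for large $n$,
$$8\gamma\le(F_k^*)'\le C,\qquad F_k^*\ge\gamma,\qquad1-F_+^*\ge\gamma,\qquad\gamma\le g\le C\tag{1}$$
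on this interval. By (d), we may also assume that the interval contains at most one inspection of each subject.

Let $\tau$ be the inspection in $[-\delta,\delta]$, with $\tau=\infty$ if there is none. The score for $F(\tau)$ at $F^*$ is
$$\xi=\frac1{p_{F^*}(\Delta)}\times\begin{cases}\mathbf u_k,&\Delta=\Delta_{jk},\ \tau=T_j,\\-\mathbf u_k,&\Delta=\Delta_{jk},\ \tau=T_{j-1},\\-\mathbf 1,&\Delta=\Delta_\infty,\ \tau=T_N,\\0,&\text{otherwise.}\end{cases}$$
It is bounded, $\xi_j\xi_k\ge0$, and $E_h(\xi\mid T)=0$. Let $A(u)=\operatorname{diag}(\alpha_k(u))+g_*(u)(1-F_{0+}(u))^{-1}\mathbf 1\mathbf 1^T$, so that $A(0)=A$. Summing over the cells gives
$$E_h\,\xi\xi^T1\{\tau\in U\}=\int_UA(u)\,du+O(\varepsilon|U|),\qquad U\subset[-\delta,\delta].\tag{2}$$

*Proof of Theorems 1.3 and 1.6(i).* With $\xi$ computed at $F_0$, the likelihood ratio of $P_h$ to $P_0$ for one observation is $1+\zeta$, where $\zeta=\varepsilon\xi^Th(\tau/\varepsilon)$. We have $|\zeta|\le C\varepsilon$ and $E_0\zeta=0$. By (2), $E_0\zeta^2=\{2\mathcal E(h)+o(1)\}\varepsilon^3$.

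Thus $\log(1+\zeta)$ has mean $\{\mathcal E(h)+o(1)\}\varepsilon^3$ under $P_h$ and mean $-\{\mathcal E(h)+o(1)\}\varepsilon^3$ under $P_0$. Its variance is $O(\varepsilon^3)$ under both. By Chebyshev's inequality, for any events $E_n$ and any $\eta>0$,
$$P_0(E_n)\ge\exp\{-(\mathcal E(h)+\eta)b\}\,\{P_h(E_n)-o(1)\},\tag{3}$$
and the same holds with $P_0$ and $P_h$ interchanged.

Given $y$, use Proposition 2.1 to choose $h\in\mathcal H$ with $h(0)=y$ and $\mathcal E(h)\le J(y)+\eta$. If $\Phi y\in O$, the event in Theorem 1.3 has $P_h$-probability tending to one, so (3) proves that theorem. If $J(y)+2\eta<1$, apply the interchanged inequality to $E_n=\{F_0(0)+\varepsilon y\notin\mathcal C_n\}$. Validity then gives $P_0(E_n)\to0$. $\square$

### 2.3. Comparison with the naive estimator

The next proof shows the source of the gain. The most likely way for the naive estimator to err is through an upward jump in the noise of one component. By negative correlation, this jump comes with downward jumps in the other components. The MLE uses the fact that such jumps are incompatible with monotonicity.

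*Proof of Theorem 1.5.* (i) For one risk, $J(y)=A|y|^3/(6f)$. The reduced model satisfies Section 1.2, with information $a_k+g_*(0)/(1-F_{0k}(0))$. Apply Theorem 1.4, whose proof in Section 3 does not use the present theorem.

(ii) Inversion of $A$ shows that $\Sigma_{jk}<0$ for $j\ne k$, and that
$$\frac1{\Sigma_{kk}}=a_k+\Big(\frac1{a_{K+1}}+\sum_{j\ne k}\frac1{a_j}\Big)^{-1}.$$
Retaining only the last inspection in the definition of $\alpha_j$ gives $a_j\ge g_*(0)/F_{0j}(0)$. This proves the first inequality.

For the second, take an admissible $h$ with $h_k(0)=1$ and $\mathcal E(h)=I_k$. We have $x^TAx\ge x_k^2/\Sigma_{kk}$, with equality only if $x=x_k\Sigma\mathbf u_k/\Sigma_{kk}$. Hence
$$I_k\ge\frac1{2\Sigma_{kk}}\int_0^{1/f_k}(1-f_ks)^2\,ds=\frac1{6f_k\Sigma_{kk}}.$$
Equality would force $h_k(s)=(1-f_ks)^+1\{s>0\}$ and $h_j=(\Sigma_{jk}/\Sigma_{kk})h_k$ almost everywhere. Then $h_j$ would jump downward at zero, contradicting admissibility.

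For the third, note that $\Psi(-\mathbf u_k-sf)=0$. For $0<s<1/f_k$ we have $\Psi(\mathbf u_k-sf)<A_{kk}(1-f_ks)^2$, since the quadratic form at $(1-f_ks)\mathbf u_k$ decreases when another coordinate is lowered slightly. So $I_k\le J(\mathbf u_k)<A_{kk}/(6f_k)$.

(iii) Here $\widetilde I_1=1/(6f_1\Sigma_{11})$. Rescale the coordinates so that $\Sigma_{11}=\Sigma_{22}=1$. This preserves $I_1/\widetilde I_1$ and makes $q=f_2/f_1$. Then
$$x^TAx=x_1^2+\frac{(x_2+\beta x_1)^2}{1-\beta^2}=x_2^2+\frac{(x_1+\beta x_2)^2}{1-\beta^2}.$$
For $y=(1,-z)$ with $0\le z\le\beta$, these two expressions give
$$\Psi(y-sf)=\{(1-sf_1)^+\}^2+\frac{\{(\beta-z-s(f_2+\beta f_1))^+\}^2}{1-\beta^2},\qquad\Psi(-y-sf)=\{(z-sf_2)^+\}^2.$$
Therefore
$$6f_1J(1,-z)=1+\frac{z^3}q+\frac{(\beta-z)^3}{(1-\beta^2)(q+\beta)}.$$
The minimum over $[0,\beta]$ has the stated value. It is attained in the interior, so it is global by convexity. $\square$

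## 3. Proof of the efficiency of the MLE

We compare a candidate $F$ with a competitor that equals the truth near zero and returns gradually to $F$. This resembles the use of cutoff functions in Caccioppoli's inequality for elliptic systems. The cutoff is chosen so that the competitor stays monotone. The same comparison first localizes the problem and then gives the exact constant.

We work under $P_h$, with the notation of Section 2.2. Fix $B\ge1$ and let
$$\mathcal L_n=\{F\in\mathcal F_K:l_n(F)\ge l_n(\widehat F_n)-B\varepsilon^3\}.$$
For $F\in\mathcal L_n$ write $e=F-F^*$. All statements are for large $n$, and all $o(\cdot)$ terms are deterministic and uniform in $F$.

### 3.1. Empirical bounds

Define
$$S_n(U)=\mathbb P_n\,\xi1\{\tau\in U\},\qquad A_n(U)=\mathbb P_n\,\xi\xi^T1\{\tau\in U\}.$$
If $\xi\ne0$ and $\Delta$ has a second inspection time as an endpoint, call it $\tau'$. Then $|\tau'|>2\delta$. In all other cases read $e(\tau')$ as zero. Put
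$$\kappa=\max\{b^{-1/6},\varepsilon^{1/4}\},\qquad\omega(d)=\sup_{|u|\le d\wedge\delta}|A(u)-A|.$$

**Lemma 3.1.** *There are a constant $D$ and events $\Omega_n$ with $P_h(\Omega_n^c)\le\exp(-Bb)$ on which the following hold, for all $F\in\mathcal L_n$, all $d\ge\varepsilon$ and all intervals $U\subset[-d,d]\cap[-\delta,\delta]$:*

(i) $\sup_{|u|\le3\delta/2}|e(u)|\le C\varepsilon^{1/2}$;

(ii) $\mathbb P_n(\tau\in U)\le C|U|+\kappa\varepsilon$ *and* $\mathbb P_n1\{\tau\in U\}|e(\tau')|\le C\kappa\varepsilon d$;

(iii) $\big|A_n(U)-|U|A\big|\le Cd\{\kappa+\omega(d)\}$;

(iv) $|S_n(U)|\le D\varepsilon d$.

*Moreover, for each nonrandom interval $U_0\subset[-\delta,\delta]$ with $|U_0|\ge\kappa\varepsilon$, and each $z>0$,*
$$P_h\Big(\Omega_n\cap\Big\{\sup_{U\subset U_0}|S_n(U)|>z\Big\}\Big)\le2K\exp(-cnz^2/|U_0|).\tag{4}$$

The proof is in Section 5.

### 3.2. A monotone competitor

For $\varepsilon\le\rho\le\varepsilon^{1/3}$ define
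$$\phi(u)=\Big\{\frac{\rho}{(|u|\vee\rho)\wedge\delta}\Big\}^4,\qquad F^\theta=F-\theta\phi e,\quad0\le\theta\le1,$$
and put $Z=\int_{-\delta}^\delta\phi\,e^T\,dS_n$. Note that $F^1(0)=F^*(0)$.

**Lemma 3.2.** *On $\Omega_n$, suppose that $F\in\mathcal L_n$ satisfies*
$$|e(u)|\le2\gamma(\rho\vee|u|)\qquad\text{for }|u|\le\delta.\tag{5}$$
*Then $F^\theta\in\mathcal F_K$ and $|Z|\le CD\varepsilon\rho^2$. Uniformly in $\rho$ and $\theta$,*
$$-\frac d{d\theta}l_n(F^\theta)\le Z-\int_{-\delta}^\delta\phi(1-\theta\phi)\,e^TAe\,du+o(\rho^3).\tag{6}$$
*Consequently,*
$$l_n(F)-l_n(F^1)\le Z-\frac12\int_{-\delta}^\delta\phi^2e^TAe\,du+o(\rho^3).\tag{7}$$

*Proof.* Pointwise, $F^\theta$ is a convex combination of $F$ and $F^*$, so only monotonicity needs checking. We have
$$dF_k^\theta=(1-\theta\phi)\,dF_k+\theta(\phi\,dF_k^*-\phi'e_k\,du).$$
The derivative $\phi'$ vanishes outside $\rho<|u|<\delta$. On that set, (5) and (1) give
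$$|\phi'e_k|\le4\phi|e|/|u|\le8\gamma\phi\le\phi\,(F_k^*)'.$$
Hence $F^\theta\in\mathcal F_K$.

The left side of (6) equals $\mathbb P_n\{(\phi e)[\Delta]/p_{F^\theta}(\Delta)\}$. Put $\phi_\infty=(\rho/\delta)^4$, which is $o(\rho^3)$.

If $\xi=0$, then $\phi=\phi_\infty$ at the endpoints of $\Delta$. In this case $(\phi e)[\Delta]\le\phi_\infty p_F(\Delta)$ and $p_{F^\theta}(\Delta)\ge(1-\phi_\infty)p_F(\Delta)$, so the ratio is at most $2\phi_\infty$.

If $\xi\ne0$, then $p_{F^\theta}(\Delta)\ge c$. For cells with one inspection time as an endpoint, this follows from (1) and Lemma 3.1(i). For a cell $(\tau,\tau']\times\{k\}$ we also use monotonicity, which gives $p_{F^\theta}(\Delta)\ge F_k^\theta(3\delta/2)-F_k^\theta(\delta)$. The cell $(\tau',\tau]\times\{k\}$ is symmetric. Now write $p_{F^\theta}(\Delta)=p_{F^*}(\Delta)(1+z)$, where
$$z=(1-\theta\phi(\tau))\,\xi^Te(\tau)+O(|e(\tau')|).$$
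Since $1/(1+z)=1-z+O(z^2)$ and $|e|\le1$, the ratio equals
$$\phi\,\xi^Te-\phi(1-\theta\phi)(\xi^Te)^2+O\big(\phi_\infty+\phi|e|\,|e(\tau')|+\phi|e|^3\big),\tag{8}$$
where functions without an argument are evaluated at $\tau$.

To average (8), split $[-\delta,\delta]$ into $[-\rho,\rho]$, for which we put $d=\rho$, and the pieces $\pm(d/2,d\wedge\delta]$ with $d=2^j\rho$, $j\ge1$. Let $\operatorname{var}(w)$ denote the supremum of $|w|$ plus the total variation of $w$ on one piece. Monotonicity of $F$, together with (1) and (5), gives $\operatorname{var}(e)\le Cd$. Hence
$$\operatorname{var}(\phi e)\le C\rho^4d^{-3},\qquad\operatorname{var}\big(\phi(1-\theta\phi)ee^T\big)\le C\rho^4d^{-2}.\tag{9}$$
By Lemma 3.1(i) and (ii), the average of the remainder in (8) is at most
$$C\phi_\infty+C\sum_d\big(\rho^4d^{-3}\kappa\varepsilon d+\varepsilon^{1/2}\rho^4d^{-2}d\big)=o(\rho^3).$$

Integration by parts on one piece gives $|\int w\,d\nu|\le C\operatorname{var}(w)\sup_U|\nu(U)|$, the supremum being over its subintervals. By (9) and Lemma 3.1(iii), replacing $dA_n$ with $A\,du$ in the quadratic term costs at most
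$$C\rho^3\sum_{j\ge0}2^{-j}\{\kappa+\omega(2^j\rho)\}=o(\rho^3).$$
This proves (6). In the same way, Lemma 3.1(iv) shows that
$$\text{a piece with index }d\text{ contributes at most }CD\varepsilon\rho^4d^{-2}\text{ to }|Z|.\tag{10}$$
Summing gives the bound on $Z$. Finally, (7) follows by integrating (6) over $\theta$ and using $\phi-\phi^2/2\ge\phi^2/2$. $\square$

### 3.3. Localization

**Lemma 3.3.** *There is a constant $M_0\ge1$ such that, on $\Omega_n$, every $F\in\mathcal L_n$ satisfies (5) with $\rho=M_0\varepsilon$.*

*Proof.* Let $m=\sup_{|u|\le\delta}\{|e(u)|-\gamma|u|\}$. If $m=0$, there is nothing to prove. Otherwise choose $u^*$ with $|e(u^*)|-\gamma|u^*|\ge m/2$, and put $r=|e(u^*)|$ and $\rho=2r/\gamma$. Then $|u^*|\le\rho/2$ and $|e(u)|\le2r+\gamma|u|$, so (5) holds with this $\rho$. By Lemma 3.1(i), $\rho\le\varepsilon^{1/3}$. We may assume $\rho\ge\varepsilon$.

By monotonicity of $F$ and (1), $|e|\ge r/2$ on an interval of length $cr$ that is adjacent to $u^*$ and contained in $[-\rho,\rho]$. Since $l_n(F^1)\le l_n(\widehat F_n)$, inequality (7) gives
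$$-B\varepsilon^3\le CD\varepsilon\rho^2-c\rho^3+o(\rho^3).$$
Thus $\rho/\varepsilon$ is bounded by a constant $M_0$. Condition (5) remains true when $\rho$ is increased. $\square$

### 3.4. The exact constant

Write $\|w\|^2=\varepsilon^{-3}\int_{-\delta}^\delta w^TAw\,du$.

**Proposition 3.4.** *Fix $M\ge M_0$ and $\eta>0$, and take $\rho=M\varepsilon$. There are random variables $\chi_n\ge0$ with*
$$\limsup_{n\to\infty}b^{-1}\log P_h(\chi_n^2\ge2x)\le-x\qquad\text{for all }x>0,\tag{11}$$
*and events $\Omega_n'\subset\Omega_n$ of probability at least $1-2\exp(-Bb)$, on which*
$$\varepsilon^{-3}Z\le\chi_n\|\phi e\|+\eta\qquad\text{for all }F\in\mathcal L_n.$$

*Proof.* Put $w=\phi e$. By (10), the part of $Z$ coming from $|u|>L\varepsilon$ is at most $CDM^4L^{-2}\varepsilon^3$ when $L=2^iM$. Fix $L$ so that this is at most $\eta\varepsilon^3/2$.

Split $[-L\varepsilon,L\varepsilon]$ into $m$ equal intervals $U_1,\dots,U_m$. Let $\bar w_l$ be the Lebesgue average of $w$ on $U_l$. By (9), the total variation of $w$ on $[-\delta,\delta]$ is at most $CM\varepsilon$. Therefore
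$$\Big|\sum_l\int_{U_l}(w-\bar w_l)^TdS_n\Big|\le CM\varepsilon\max_l\sup_{U\subset U_l}|S_n(U)|.$$
Let $\Omega_n'$ be the part of $\Omega_n$ on which the right side is at most $\eta\varepsilon^3/2$. By (4),
$$P_h(\Omega_n\setminus\Omega_n')\le2Km\exp\{-c\eta^2mb/(M^2L)\}.$$
This is at most $\exp(-Bb)$ once $m$ is fixed large enough. Define
$$\chi_n^2=\varepsilon^{-3}\sum_{l=1}^mS_n(U_l)^TA^{-1}S_n(U_l)/|U_l|.$$
The Cauchy–Schwarz and Jensen inequalities give $\varepsilon^{-3}\sum_l\bar w_l^TS_n(U_l)\le\chi_n\|w\|$. This proves the bound on $Z$.

It remains to prove (11). The variable $\chi_n$ is the supremum of $\varepsilon^{-2}\sum_lv_l^TS_n(U_l)$ over the fixed ellipsoid $(2L/m)\sum_lv_l^TAv_l\le1$. For a fixed point of the ellipsoid, $\sum_lv_l^TS_n(U_l)$ is an average of $n$ independent, bounded, centered variables. By (2), their variance is at most $(1+o(1))\varepsilon$. Bernstein's inequality gives
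$$P_h\Big(\sum_lv_l^TS_n(U_l)\ge z\varepsilon^2\Big)\le\exp\Big\{-\frac{nz^2\varepsilon^4}{2(1+o(1))\varepsilon+Cz\varepsilon^2}\Big\}=\exp\{-(z^2/2+o(1))b\}.$$
A finite subset of the ellipsoid approximates the supremum within any prescribed factor below one. A union bound yields (11). $\square$

*Proof of Theorem 1.4.* Take $F=\widehat F_n$. Since $F^\theta\in\mathcal F_K$, the left side of (6) is nonnegative at $\theta=0$. As $\phi\ge\phi^2$, on $\Omega_n'$ we obtain
$$0\le\chi_n\|\phi e\|-\|\phi e\|^2+2\eta\le\tfrac12\chi_n^2-\tfrac12\|\phi e\|^2+2\eta.$$
Recall that $\phi=1$ on $[-M\varepsilon,M\varepsilon]$. Since $B$ and $M$ can be taken arbitrarily large and $\eta$ arbitrarily small, (11) gives
$$\limsup_{n\to\infty}b^{-1}\log P_h\Big(\frac1{2\varepsilon^3}\int_{-M\varepsilon}^{M\varepsilon}e^TAe\,du\ge x\Big)\le-x\qquad\text{for all }M,x>0.\tag{12}$$

By monotonicity and (1), $|e(0)|\ge\eta\varepsilon$ with $\eta\le1$ forces $\int_{-\varepsilon}^\varepsilon e^TAe\,du\ge c\eta^3\varepsilon^3$. So (12) implies local consistency.

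For $h=0$, (12) and Lemma 2.2 give $\limsup b^{-1}\log P_0(J(e(0)/\varepsilon)\ge x)\le-x$. This is the upper bound for closed sets. Theorem 1.3 supplies the lower bound for open sets, and continuity and homogeneity of $J$ give the statement for half-spaces. $\square$

*Proof of Theorem 1.6(ii).* On $\Omega_n'$, inequality (7) and Proposition 3.4 give, for all $F\in\mathcal L_n$,
$$\varepsilon^{-3}\{l_n(F)-l_n(F^1)\}\le\chi_n\|\phi e\|-\tfrac12\|\phi e\|^2+2\eta\le\tfrac12\chi_n^2+2\eta.\tag{13}$$
Take $F=\widehat F_n$. If $F^*(0)\notin\mathcal R_n$, the left side exceeds one, because $F^1(0)=F^*(0)$. Validity follows from (11).

Now let $h=0$, and let $F$ be any function in the definition of $\mathcal R_n$. Then $F\in\mathcal L_n$, and the left side of (13) is at least $-1$. Hence
$$\|\phi e\|\le2\chi_n+\sqrt{2+4\eta}.$$
By (11), $\chi_n\to0$ in probability. Take $\eta<1/3$, and take $M$ large enough for Lemma 2.2 with $x=2$. Then, with probability tending to one, the rescaled region lies in $\{J\le1+3\eta\}$. By part (i), with probability tending to one it also contains any fixed finite subset of $\{J<1\}$. Together these statements give Hausdorff convergence. $\square$

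*Proof of Corollary 1.7.* Put $Y_n=n^{1/3}\{\widehat F_n(0)-F_0(0)\}$. There are $c,x_0,\eta_0>0$ such that $P(|Y_n|>x)\le\exp(-cx^3)$ for large $n$ and $x_0\le x\le\eta_0n^{1/3}$. Otherwise, a sequence of violations would contradict Theorem 1.4 along a subsequence, with $\varepsilon=xn^{-1/3}$. Since $|Y_n|\le n^{1/3}$, the bound extends to all $x\ge x_0$ with $c$ replaced by $c\eta_0^3$. So all moments converge. The same argument applies to each $\widetilde F_{nk}$.

Let $x_m\to\infty$ be continuity points of the law of $v^T\widehat F(0)$. Choose increasing $n_m\ge x_m^4$ such that
$$|P(v^TY_{n_m}>x_m)-P(v^T\widehat F(0)>x_m)|\le\exp(-x_m^4).$$
Theorem 1.4 with $\varepsilon_{n_m}=x_mn_m^{-1/3}$ gives the tail formula along $x_m$. Monotonicity extends it to all $x$. The same argument gives the exponent $\widetilde I_k$ for both tails of $\widetilde F_k(0)$. Finally, if $\log P(|W|>x)\sim-Ix^3$, then $\|W\|_r\sim\{r/(3\mathrm eI)\}^{1/3}$ as $r\to\infty$. $\square$

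## 4. Mean squared error

For a continuous path $B$ of at most linear growth, let $t+\mathsf S_tB$ be the right derivative at $t$ of the convex minorant of $B(u)+u^2/2$. We use the following standard facts for a standard two-sided Brownian motion $B$; see [9]. The process $\mathsf S_tB$ is stationary, with mean zero and finite variance. The minorant is piecewise linear, and the path touches each piece only at its endpoints. A fixed point is almost surely not a vertex.

Let $\Pi_B$ be the operator that averages a function over each linear piece, and let $U_0$ be the piece containing zero. Put
$$\Gamma(t)=E\frac{1\{t\in U_0\}}{|U_0|},\qquad R(t)=E(\mathsf S_0B\,\mathsf S_tB).$$
For a locally bounded function $\psi$, put
$$\bar\psi(t)=\int_0^t\psi,\qquad\mathcal M\psi=\sup_{u\le0<u'}\frac1{u'-u}\int_u^{u'}|\psi|.$$
The maximal ergodic inequality gives $\|\mathcal M\psi\|_2\le4\|\psi(0)\|_2$ for a stationary process $\psi$.

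**Lemma 4.1.** *Let $B$ be a standard two-sided Brownian motion, and let $\mathcal M\psi$ and $\mathcal M\psi'$ be finite.*

(i) $|\mathsf S_0(B+\bar\psi)-\mathsf S_0(B+\bar\psi')|\le\mathcal M(\psi-\psi')$.

(ii) *Almost surely, $\beta^{-1}\{\mathsf S_0(B+\beta\bar\psi)-\mathsf S_0B\}\to\Pi_B\psi(0)$ as $\beta\to0$.*

(iii) *For standard Brownian motions with correlation $\beta$, the expectation $E(\mathsf S_0B_1\,\mathsf S_0B_2)$ equals $\beta\int\Gamma^2+O(\beta^2)$ as $\beta\to0$, and tends to $R(0)$ as $\beta\to1$.*

(iv) $0<\int\Gamma(\Gamma-R)<\infty$.

*Proof of Theorem 1.8.* By Corollary 1.7, it suffices to compare the second moments of the limits. Put $\beta=p/(1-p)$.

We use Theorems 1.6–1.8 and Proposition 2.4(b) of [12], which state the following. Let $V_k(t)=W_k(t)+f_kt^2/2$, where $W$ is Brownian motion with covariance $\Sigma$, so that its correlation is $-\beta$. Then $\widetilde F_k$ is the slope of the convex minorant of $V_k$. The limit $\widehat F_k$ is the slope of $\widehat H_k$, where $\widehat H_1$ is the convex minorant of $V_1+\beta(V_2-\widehat H_2)$, and symmetrically for $\widehat H_2$. The pair $\widehat H$ is almost surely unique. Uniqueness implies that the processes $\hat e_k(t)=\widehat F_k(t)-f_kt$ are stationary, jointly with the increments of $W$.

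The processes $B_1=W_1+\beta W_2$ and $B_2=W_2+\beta W_1$ have correlation $+\beta$ and variance $(1-\beta^2)\Sigma_{11}$ per unit time. Brownian scaling multiplies both errors by the same constant, so we may assume that $f_1=f_2=1$ and that the $B_k$ are standard. Then
$$\hat e_1(t)=\mathsf S_t\Big(B_1-\beta\int_0^\cdot\hat e_2\Big),\qquad\hat e_2(t)=\mathsf S_t\Big(B_2-\beta\int_0^\cdot\hat e_1\Big).\tag{14}$$
By Lemma 4.1(i), $\|\hat e_1(0)-\mathsf S_0B_1\|_2\le4\beta\|\hat e_2(0)\|_2$. The norms $\|\hat e_k(0)\|_2$ are finite and equal. They are therefore bounded for small $\beta$, and $\|\hat e_k(0)-\mathsf S_0B_k\|_2=O(\beta)$.

Let $B'=(B_2-\beta B_1)/\sqrt{1-\beta^2}$ and $\psi(t)=\mathsf S_tB'$. Then $\psi$ is independent of $B_1$, and their joint law does not depend on $\beta$. By Lemma 4.1(iii), $\|\mathsf S_0B_2-\psi(0)\|_2\to0$, and hence $\|\hat e_2(0)-\psi(0)\|_2\to0$. Parts (i) and (ii) of the lemma, with dominated convergence, turn (14) into
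$$\hat e_1(0)=\mathsf S_0B_1-\beta\,\Pi_{B_1}\psi(0)+o(\beta)\qquad\text{in }L_2.$$
By independence,
$$E\{\mathsf S_0B_1\,\Pi_{B_1}\psi(0)\}=0,\qquad E\{\psi(0)\,\Pi_{B_1}\psi(0)\}=\int\Gamma R.$$
The same argument applies to $\hat e_2$. Expanding the square gives
$$E\widehat F_+(0)^2=2R(0)+2\beta\int\Gamma^2-4\beta\int\Gamma R+o(\beta).$$
The $W_k$ have variance $1+O(\beta^2)$ and correlation $-\beta$. So scaling and Lemma 4.1(iii) give
$$E\widetilde F_+(0)^2=2R(0)-2\beta\int\Gamma^2+O(\beta^2).$$
The theorem follows with $c_0=2\int\Gamma(\Gamma-R)/R(0)$, which is positive by Lemma 4.1(iv). $\square$

## 5. Technical proofs

*Proof of Lemma 3.1.* Put $r=\kappa\varepsilon$. Our choice of $\kappa$ gives
$$nr^3\ge b^{1/2},\qquad nr^2\ge b\,\varepsilon^{-1/2},\qquad nr^2\ge n^{1/6}.$$
In particular, an event of probability at most $Cn^4\exp(-cnr^2)$ has probability $o(\exp(-Bb))$.

We first bound the global error. Put $\bar F=(F+F^*)/2$. The class $\{p_{\bar F}:F\in\mathcal F_K\}$ has Hellinger bracketing entropy at most $C/u$ at radius $u$. Indeed, monotone functions with values in $[0,1]$ have $L_2$ bracketing entropy at most $C/u$ under any probability measure ([18], Theorem 2.7.5). For the cells $\Delta_{1k}$ and $\Delta_\infty$, apply this to $\bar F_k^{1/2}$ and $(1-\bar F_+)^{1/2}$. For the other cells apply it to $\bar F_k$. There $p_{\bar F}\ge\sigma/4$ by (d), so the square root is Lipschitz.

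Theorem 1 of Wong and Shen [19] states that there are universal constants $c_i>0$ with the following property. If the Hellinger bracketing entropy $H$ of a class of densities satisfies
$$\int_{r^2/2^8}^{\sqrt2r}H^{1/2}(u/c_3)\,du\le c_4\sqrt n\,r^2,$$
then, outside an event of probability $4\exp(-c_2nr^2)$, every member at Hellinger distance at least $r$ from the truth has likelihood ratio below $\exp(-c_1nr^2)$. The condition holds here because $nr^3\to\infty$.

For $F\in\mathcal L_n$, concavity gives $l_n(\bar F)-l_n(F^*)\ge-B\varepsilon^3/2>-c_1r^2$. So, outside the exceptional event, $p_{\bar F}$ is within Hellinger distance $r$ of $p_{F^*}$. Each $|e(T_j)|$ is at most the sum over all cells of $|p_F-p_{F^*}|$, and $N$ is bounded. Hence
$$\int|e|\,dG\le C\kappa\varepsilon\qquad\text{for all }F\in\mathcal L_n.\tag{15}$$
If $|e(u)|=z$ for some $|u|\le3\delta/2$, then monotonicity and (1) give $\int|e|\,dG\ge cz^2$. This proves (i).

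Next we use the relative Vapnik–Chervonenkis inequality ([4], Theorem 5.1). For the empirical measure $Q_n$ of a sample from a law $Q$ in the plane, it gives, outside an event of probability $Cn^4\exp(-nr^2/4)$,
$$|Q_n(E)-Q(E)|\le r\sqrt{\max\{Q_n(E),Q(E)\}}\qquad\text{for all rectangles }E.$$
In particular $|Q_n(E)-Q(E)|\le r$ and $Q_n(E)\le2Q(E)+r^2$.

Applied to $\tau$, this gives the first part of (ii). Applied to $(\tau,\xi_j\xi_k)$ and integrated over the levels of $\xi_j\xi_k$, it gives $|A_n(U)-E_hA_n(U)|\le Cr$. Together with (2), this proves (iii).

For the second part of (ii), write
$$|e_k(u)|=\int_0^1\big|1\{F_k(u)>z\}-1\{F_k^*(u)>z\}\big|\,dz.$$
For each $z$, the integrand is the indicator of an interval in $u$. Apply the rectangle bound to the finitely many pairs $(T_i,T_j)$ with $|i-j|=1$, giving missing inspections the value $\infty$. By (e) and (15),
$$\mathbb P_n1\{\tau\in U\}|e(\tau')|\le Cd\int|e|\,dG+Cr^2\le C\kappa\varepsilon d.$$

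Finally, condition on all inspection times, on the event that the first part of (ii) holds. An interval $U_0$ with $|U_0|\ge\kappa\varepsilon$ then contains at most $Cn|U_0|$ of the points $\tau$. Their scores are conditionally independent, bounded and centered. Hoeffding's maximal inequality gives (4), with this event in place of $\Omega_n$. Apply it with $U_0=[-d,d]\cap[-\delta,\delta]$, $d=2^j\varepsilon$ and $z=D\varepsilon d/2$. The resulting probabilities sum to at most $\sum_{j\ge0}2K\exp(-cD^22^jb)$, which is below $\frac12\exp(-Bb)$ for large $D$. This proves (iv). Let $\Omega_n$ be the complement of all the exceptional events above. $\square$

*Proof of Lemma 4.1.* (i) With $V(u)=B(u)+u^2/2$, we have
$$\mathsf S_0B=\inf_{u'>0}\sup_{u\le0}\frac{V(u')-V(u)}{u'-u}.$$
The claim follows by comparing the chord slopes of the two perturbed paths.

(ii) Let $m_\beta=\mathsf S_0(B+\beta\bar\psi)$. The supporting line of slope $m_\beta$ touches $V+\beta\bar\psi$ at points $u_\beta\le0\le u_\beta'$. By (i), $m_\beta\to m_0$. The function $V(u)-m_0u$ is minimized only at the endpoints $u_0<0<u_0'$ of $U_0$, so $u_\beta\to u_0$ and $u_\beta'\to u_0'$. Comparison of chords on $[u_0,u_\beta']$ and $[u_\beta,u_0']$ gives
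$$\frac\beta{u_\beta'-u_0}\int_{u_0}^{u_\beta'}\psi\ \le\ m_\beta-m_0\ \le\ \frac\beta{u_0'-u_\beta}\int_{u_\beta}^{u_0'}\psi .$$
This proves (ii).

(iii) Let $\psi$ be nonrandom, bounded and compactly supported. The Cameron–Martin formula, with (i) and (ii), gives
$$E\Big(\mathsf S_0B\int\psi\,dB\Big)=E\,\Pi_B\psi(0)=\int\Gamma\psi.$$
So $\Gamma\in L_2$ is the kernel of the first Wiener chaos of $\mathsf S_0B$. By Mehler's formula, the expectation in (iii) is $\sum_{m\ge1}\beta^mv_m$, where $v_m\ge0$, $\sum_mv_m=R(0)$ and $v_1=\int\Gamma^2$. Both claims follow.

(iv) The integral is finite because $\Gamma\in L_1\cap L_2$ and $R$ is bounded. For $\ell>0$ put $Z_\ell=\int_0^\ell\mathsf S_tB\,dt$. By (i) and the Hardy–Littlewood maximal inequality, $Z_\ell$ is Lipschitz along Cameron–Martin directions. Such functionals belong to the Gaussian Sobolev space, with gradient given by their directional derivatives ([3], Section 5.11). The operator $\Pi_B$ is an orthogonal projection of $L_2(\mathbb R)$, so by (ii) this gradient is $\Pi_B1_{[0,\ell]}$. The Gaussian Poincaré inequality gives
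$$\int_0^\ell\!\!\int_0^\ell R(t-s)\,ds\,dt=\operatorname{Var}Z_\ell\le E\|\Pi_B1_{[0,\ell]}\|_{L_2}^2=\int_0^\ell\!\!\int_0^\ell\Gamma(t-s)\,ds\,dt.$$
Equality would require the gradient to be nonrandom. But the gradient is a nonzero integrable step function whose jumps lie at vertices, and no fixed point is a vertex with positive probability. So the inequality is strict for every $\ell$.

By stationarity, the origin is uniformly distributed in $U_0$ given $|U_0|$. Hence
$$\int\Gamma(\Gamma-R)=E\Big\{\frac1{|U_0|^2}\int_0^{|U_0|}\!\!\int_0^{|U_0|}(\Gamma-R)(t-s)\,ds\,dt\Big\}>0.\qquad\square$$
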